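# Efficient inference for discretely observed elliptic and hypoelliptic diffusions with small diffusion coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a diffusion with drift $b(\theta,X_t)$ and possibly degenerate diffusion coefficient $\epsilon\sigma(\theta,X_t)$, observed at $n$ times in $[0,T]$. Under a geometric condition, which is void in the elliptic case, the law of the sample lies within Hellinger distance $C\epsilon$ of an explicit Gaussian autoregression, uniformly in $n$ and in the sampling times. This order is optimal. When $\epsilon\to0$ and $n\to\infty$ at arbitrary relative speeds, we deduce local asymptotic normality, efficiency of the Gaussian contrast estimator, and a normal approximation with error $O(\epsilon+n^{-1/2})$. The two coefficients may share parameters. The geometric condition is also necessary: without it, the approximation fails and the estimator can be inconsistent.

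## 1. Introduction

This paper deals with the estimation of a parameter $\theta$ entering the drift $b(\theta,X_t)$ and the diffusion coefficient $\epsilon\sigma(\theta,X_t)$ of a multidimensional diffusion, from $n$ observations on a fixed interval, as $\epsilon\to0$. Epidemic models show what a theory should cover. In the diffusion approximation of the SIR model, $\epsilon^{-2}$ is the population size, which is unrelated to $n$, and the same rates appear in both coefficients. If the noise acts only on transmission, the diffusion matrix is singular.

Continuous observation is treated by Kutoyants [15], and drift estimation from data with step $\Delta$ by Genon-Catalot [5]. Sørensen and Uchida [24] and Gloter and Sørensen [7] estimated drift and diffusion parameters jointly under a balance condition: $\Delta^a/\epsilon$ is bounded for some $a>0$. Guy, Larédo and Vergu [10, Theorem 4.1] removed this condition. They obtained asymptotic normality at rates $\epsilon^{-1}$ and $\sqrt n$ for an invertible diffusion matrix, distinct parameters in the two coefficients and a regular grid. Shared parameters are considered by Uchida [25] and by Kawai and Uchida [14], under ellipticity and conditions linking $\epsilon$ and $n$. In these works, efficiency is established only for drift parameters, by comparison with continuous observation.

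For a fixed noise level, lower bounds are due to Gobet [9] and, for degenerate diffusions, to Fukasawa and Ogihara [4]. Hypoelliptic contrasts have been developed in the ergodic setting, with restrictions on the step [2, 8, 12, 13]. Nguyen [19] transfers results from an approximate to the exact likelihood for elliptic ergodic diffusions with polynomially decaying step. Asymptotic equivalence with the Euler scheme is known for scalar diffusions with known diffusion coefficient and small step [6, 17, 18].

We compare the law of the whole sample with the linear noise approximation restarted at each observation, a device used by Fearnhead, Giagos and Sherlock [3]. Assuming that the brackets of the noise with the drift generate the space, we prove three results.

1. Under a geometric condition (H3), the Hellinger distance between the two laws is at most $C\epsilon$ for every sampling (Theorem 3.1).
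2. With no balance condition, the exact model is locally asymptotically normal and the Gaussian contrast estimator is efficient for all parameters (Theorem 4.1). Degenerate noise of any depth, shared parameters and irregular grids are allowed, and the error of the normal approximation is bounded. The covariance matrix found in [10] turns out to be the lower bound.
3. If (H3) fails, so do the first two results (Theorem 3.2).

Our estimator differs from that of [10], which linearizes around a single deterministic path. The anisotropic scaling that we use comes from work on chains of equations by Delarue and Menozzi [1] and Pigato [22]. The estimation results require the directions reached by the noise to be known, and we do not treat estimation from partial observations.

Section 2 introduces the assumptions and the scaling. Section 3 concerns the Gaussian approximation and Section 4 the inference. Examples are given in Section 5, and the more technical proofs in the Appendix.

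## 2. Notations and preliminary results

Let $U\subset\mathbb R^p$ be open and connected, $\Theta$ compact and $W$ a multidimensional Brownian motion. For a known $\epsilon\in(0,1]$, consider
$$dX_t=b(\theta,X_t)\,dt+\epsilon\,\sigma(\theta,X_t)\,dW_t,\qquad X_0=x_0\in U.\tag{2.1}$$
The process is sent to a cemetery state if it leaves $U$. We put $\Sigma=\sigma\sigma^\top$ and denote the columns of $\sigma$ by $\sigma_a$. For vector fields, $\nabla_YZ=(\partial_xZ)Y$ and $[Y,Z]=\nabla_YZ-\nabla_ZY$. Positive constants $c,C$ never depend on $\epsilon$ or on the sampling.

The Hellinger distance is defined by $H^2(\pi,\pi')=\int(\sqrt{d\pi}-\sqrt{d\pi'})^2$. It satisfies $d_{TV}\le H$ and $H^2\le\|\pi-\pi'\|_1$. We write $d_{BL}$ for the supremum of $|\pi(f)-\pi'(f)|$ over 1-Lipschitz functions bounded by 1.

### 2.1. Results on the ordinary differential equation

Let $\phi_t(\theta,x)$ be the flow of $b(\theta,\cdot)$, and $\Phi(t,s)$ the resolvent of $\partial_xb$ along it. Set
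$$S_t(\theta,x)=\int_0^t\Phi(t,s)\,\Sigma(\theta,\phi_s(\theta,x))\,\Phi(t,s)^\top ds .$$

**(H1)** The functions $b,\sigma$ and their first two $x$-derivatives are continuous on $\Theta\times U$. For every $\theta$, the path $x_\theta(t)=\phi_t(\theta,x_0)$ stays in $U$ on $[0,T]$.

**(H2)** For every $\theta$ there is a flag of subspaces $F_0(x)\subset\dots\subset F_r(x)=\mathbb R^p$ such that $F_0=\operatorname{Im}\sigma$, and $F_{m+1}$ is spanned by $F_m$ and the brackets $[Y,b]$, where $Y$ is a section of $F_m$. The orthogonal projections on the $F_m$ are $C^\infty$ in $x$, with derivatives continuous in $(\theta,x)$.

**(H3)** If $Y$ and $Z$ are sections of $F_l$ and $F_m$, then $\nabla_YZ$ is a section of $F_{l+m}$. Here $F_m=\mathbb R^p$ for $m\ge r$.

Assumption (H2) is a weak Hörmander condition with constant ranks, and $r=0$ is ellipticity. Assumption (H3) holds whenever the flag does not depend on $x$. This covers elliptic diffusions and chains, in which the noise drives a first block of coordinates and each block drives the next. For $r=1$, (H3) means that $\nabla_{\sigma_a}\sigma_{a'}\in\operatorname{Im}\sigma$. In the plane, this holds for $\sigma(x)=x$ and fails for $\sigma(x)=(x_1,2x_2)^\top$.

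By (H1) and the inequalities of Gronwall and Doob, for every small $\rho>0$ there is a compact set $K\subset U$ such that, for all $\theta$ and $s\le t\le T$,
$$|x-x_\theta(s)|\le\rho\ \Rightarrow\ \phi_{t-s}(\theta,x)\in K,\qquad \mathbb P\Big(\sup_{t\le T}|X_t-x_\theta(t)|>\rho\Big)\le C_\rho\epsilon^2.\tag{2.2}$$

Let $\Pi_m$ be the orthogonal projection on $F_m\ominus F_{m-1}$, with $F_{-1}=0$. For $0<\tau\le\max(1,T)$, define
$$D_\tau(y)=\sum_{m=0}^r\tau^m\Pi_m(y),\qquad A_\tau(y)v=\tau D_\tau^{-1}[D_\tau v,b](y),\qquad \Gamma_\tau(y)[v]=D_\tau^{-1}\nabla_{D_\tau v}D_\tau(y).$$

**Lemma 2.1.** *Assume (H1) and (H2).*

*(i) $A_\tau$ is a polynomial in $\tau$ with continuous coefficients. Its value $A_0$ at $\tau=0$ maps $\operatorname{Im}\Pi_m$ onto $\operatorname{Im}\Pi_{m+1}$. In particular, $A_0$ is nilpotent and $\Pi_0A_0=0$.*

*(ii) Under (H3), writing $D=D_\tau$, the following are also polynomials in $\tau$ with continuous coefficients:*
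$$\Gamma_\tau[v],\qquad \tau D^{-1}\partial_x^2b(Dv,Dw),\qquad D^{-1}\partial_x\sigma(Dv),\qquad D^{-1}\partial_x^2\sigma(Dv,Dw).$$

*(iii) Under (H3), for every compact $K\subset U$ there is $c_K>0$ such that, for $y\in K$ and $|\eta|\le c_K$,*
$$\big\|D_\tau(y)^{-1}D_\tau\big(y+D_\tau(y)\eta\big)-\mathrm{Id}\big\|\le C|\eta|\le 1/2 .$$

*Proof.* If $Y\in F_m$, then $\tau^mD_\tau^{-1}Y$ is a polynomial in $\tau$. Since $\Pi_m(\cdot)v$ is a section of $F_m$, (H2) shows that $A_\tau$ is a polynomial, with
$$A_0v=\sum_m\Pi_{m+1}[\Pi_mv,b].$$
For a section $Y$ of $F_m$, the vector $\Pi_{m+1}[Y,b](y)$ depends only on $Y(y)$. It vanishes when $Y(y)\in F_{m-1}(y)$ and takes every value in $\operatorname{Im}\Pi_{m+1}(y)$. This proves (i).

By Leibniz's rule, the inclusions in (H2) and (H3) extend from smooth sections to $C^1$ sections. For sections $Y,Z$ of $F_l,F_m$, the identities
$$\partial_x^2\sigma_a(Y,Z)=\nabla_Y\nabla_Z\sigma_a-\nabla_{\nabla_YZ}\sigma_a,\qquad \partial_x^2b(Y,Z)=[b,\nabla_YZ]-\nabla_{[b,Y]}Z-\nabla_Y[b,Z]$$
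place these two vectors in $F_{l+m}$ and $F_{l+m+1}$. This gives (ii).

Finally, $\Xi(t)=D(y)^{-1}D(y+tD(y)\eta)$ solves $\dot\Xi=\Xi\,\Gamma_\tau(y+tD(y)\eta)[\Xi^{-1}\eta]$ with $\Xi(0)=\mathrm{Id}$. Hence $\|\dot\Xi\|\le C|\eta|$ as long as $\|\Xi-\mathrm{Id}\|\le1/2$, and (iii) follows. ∎

### 2.2. Rescaling of the covariance

For a step $\Delta\le T$, put $y_s=\phi_{s\Delta}(\theta,x)$, $0\le s\le1$. Let $\Psi$ be the resolvent of $A_\Delta(y_s)$, and set
$$G_\Delta(\theta,x)=\int_0^1\Psi(1,s)\,\Sigma(\theta,y_s)\,\Psi(1,s)^\top ds .$$

**Lemma 2.2.** *Under (H1) and (H2), $S_\Delta=\Delta\,D_\Delta(y_1)\,G_\Delta\,D_\Delta(y_1)$. The eigenvalues of $G_\Delta$ lie in $[c,C]$, uniformly over the $(\theta,x,\Delta)$ for which $(y_s)$ stays in a given compact subset of $U$.*

*Proof.* Differentiation gives $\Phi(\Delta,s\Delta)=D_\Delta(y_1)\Psi(1,s)D_\Delta(y_s)^{-1}$. Since $D_\Delta^{-1}\sigma=\sigma$, the identity follows.

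The matrix $G_\Delta$ is continuous up to $\Delta=0$, so by compactness it suffices to prove that it is invertible. For $\Delta=0$, this is Kalman's rank condition for $(A_0,\sigma)$, which follows from Lemma 2.1(i). For $\Delta>0$, suppose that $v^\top S_\Delta v=0$. Then $\lambda(t)=\Phi(\Delta,t)^\top v$ is orthogonal to $F_0(\phi_t)$ for all $t$. Since $\frac d{dt}\langle\lambda,Y(\phi_t)\rangle=\langle\lambda,[b,Y](\phi_t)\rangle$, induction shows that $\lambda$ is orthogonal to every $F_m$. Thus $v=0$. ∎

### 2.3. Statistical framework

The sampling times are $0=t_0<\dots<t_n=T$, and $\Delta_k=t_k-t_{k-1}$. Let $P_\theta$ be the law of $(X_{t_k})_{k\le n}$. Let $Q_\theta$ be the law of the Markov chain started at $x_0$ whose $k$-th transition from $x$ is
$$\mathcal N\big(\phi_{\Delta_k}(\theta,x),\ \epsilon^2S_{\Delta_k}(\theta,x)\big).$$
The chain is killed if this law is undefined. With $N_k=X_{t_k}-\phi_{\Delta_k}(\theta,X_{t_{k-1}})$ and $S_k=S_{\Delta_k}(\theta,X_{t_{k-1}})$, its likelihood gives the contrast
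$$\mathcal U(\theta)=\sum_{k=1}^n\big\{\log\det S_k+\epsilon^{-2}N_k^\top S_k^{-1}N_k\big\}.$$
The estimator $\hat\theta$ is any measurable minimizer over $\Theta$. It is arbitrary when $\mathcal U$ is undefined.

Let $\theta_0$ be the true value, $x(t)=x_{\theta_0}(t)$, $x_k=x(t_k)$ and $\partial_i=\partial/\partial\theta_i$. For the inference, we assume the following.

**(S1)** $\Theta\subset\mathbb R^d$ is compact and convex, and $\theta_0$ is an interior point.

**(S2)** (H1)–(H3) hold with a flag that does not depend on $\theta$. Moreover, $b\in C^{\nu+1}(\Theta\times U)$ and $\sigma\in C^\nu(\Theta\times U)$, where $\nu=2$ or $3$.

Put $b^m=\Pi_mb$. Let $J_m$ be the set of indices $i$ for which $m$ is the largest integer with $\partial_ib^m\not\equiv0$. Let $J_\sigma$ be the set of $i$ with $\partial_i\Sigma\not\equiv0$. Every index is supposed to belong to one of these sets, and $J_\sigma$ may meet the $J_m$.

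**(S3)** For each $m$, the functions $\partial_ib^m(\theta_0,x(\cdot))$, $i\in J_m$, are linearly independent. If $b^m(\theta,x(\cdot))=b^m(\theta_0,x(\cdot))$ and $\theta,\theta_0$ agree on $J_{m+1},\dots,J_r$, then they agree on $J_m$.

**(S4)** The functions $\partial_i\Sigma(\theta_0,x(\cdot))$, $i\in J_\sigma$, are linearly independent. If $\Sigma(\theta,x(\cdot))=\Sigma(\theta_0,x(\cdot))$, then $\theta,\theta_0$ agree on $J_\sigma$.

The information matrix is
$$I_{ij}=\sum_{k=1}^n\Big\{\epsilon^{-2}\,\partial_i\phi_{\Delta_k}^\top S_{\Delta_k}^{-1}\partial_j\phi_{\Delta_k}+\tfrac12\operatorname{Tr}\big(S_{\Delta_k}^{-1}\partial_iS_{\Delta_k}S_{\Delta_k}^{-1}\partial_jS_{\Delta_k}\big)\Big\}(\theta_0,x_{k-1}).$$

## 3. Gaussian approximation for an arbitrary sampling

### 3.1. The upper bound

After rescaling, each transition is a small noise problem on $[0,1]$. It is handled by the following lemma, proved in Appendix A.1.

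**Lemma 3.1.** *Let $f(s,\eta)$, $g(s,\eta)$ and their first two $\eta$-derivatives be continuous and bounded by $L$ on $[0,1]\times\{|\eta|\le1/L\}$, with $f(s,0)=0$. Let $\Psi$ be the resolvent of $\partial_\eta f(s,0)$, and suppose that*
$$G=\int_0^1\Psi(1,s)\,gg^\top(s,0)\,\Psi(1,s)^\top ds\succeq L^{-1}\mathrm{Id}.$$
*If $\eta_0=0$ and $d\eta=f\,ds+\delta g\,dW$ until $\eta$ leaves the ball, then $H(\mathcal L(\eta_1/\delta),\mathcal N(0,G))\le C_L\delta$.*

**Theorem 3.1.** *Under (H1)–(H3), there is a constant $C$ such that, for all $\epsilon\in(0,1]$, all $n$ and all sampling times,*
$$\sup_{\theta\in\Theta}H(P_\theta,Q_\theta)\le C\epsilon .$$

*Proof.* Consider the $k$-th transition, from a point $x$ with $|x-x_\theta(t_{k-1})|\le\rho$. Put $\Delta=\Delta_k$, $\delta=\epsilon\sqrt\Delta$ and $D=D_\Delta(y_s)$. The process $\eta_s=D^{-1}(X_{t_{k-1}+s\Delta}-y_s)$ solves the equation of Lemma 3.1 with
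$$f=\Delta D^{-1}\big\{b(y_s+D\eta)-b(y_s)-(\nabla_bD)(y_s)\eta\big\},\qquad g=D^{-1}\sigma(y_s+D\eta).\tag{3.1}$$
We have $\partial_\eta f(s,0)=A_\Delta(y_s)$ and $g(s,0)=\sigma(y_s)$. By Lemma 2.1(iii), $D_\Delta(y_s)$ and $D_\Delta(y_s+D\eta)$ differ by a bounded factor with bounded inverse when $|\eta|\le c_K$. Lemma 2.1(ii) therefore bounds $\partial^2_\eta f$, $\partial_\eta g$ and $\partial_\eta^2g$ uniformly. By Lemmas 2.2 and 3.1, the squared Hellinger distance between the two transitions is at most $C\epsilon^2\Delta_k$.

Let $\tilde Q$ be the chain that uses the Gaussian transition from such points $x$ and the true transition elsewhere. Integrating the coordinates one at a time shows that the Hellinger affinity of $P_\theta$ and $\tilde Q$ is at least $1-C\epsilon^2\sum_k\Delta_k$. Hence $H(P_\theta,\tilde Q)\le C\epsilon$.

The measures $\tilde Q$ and $Q_\theta$ coincide on $E=\{\max_k|X_{t_k}-x_\theta(t_k)|\le\rho\}$, so $H^2(\tilde Q,Q_\theta)\le2\tilde Q(E^c)$. By (2.2),
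$$\tilde Q(E^c)^{1/2}\le P_\theta(E^c)^{1/2}+H(P_\theta,\tilde Q)\le C\epsilon .\qquad∎$$

In particular, the Le Cam distance between the two experiments is at most $C\epsilon$. The bound persists if both samples are observed partially or with noise.

**Remark 3.1.** The order $\epsilon$ is optimal for every sampling. Take $dX=\epsilon X\,dW$ and $\delta=\epsilon\sqrt{\Delta_k}$. The variable $(X_{t_k}/X_{t_{k-1}}-1)/\delta$ is standard normal under $Q$. Under $P$ it equals $\xi+\delta(\xi^2-1)/2+O_{L^2}(\delta^2)$, with $\xi$ standard normal. The expectations of its sine differ by $\delta e^{-1/2}/2+O(\delta^2)$, so the one-step distance is at least $c\delta$ for small $\epsilon$. Affinities multiply by scale invariance, whence $H^2(P,Q)\ge2(1-e^{-c\epsilon^2T})$.

### 3.2. Necessity of (H3)

**Theorem 3.2.** *Let $b(x)$ and $\sigma(x)$ be $C^\infty$ and satisfy (H2) but not (H3). There is a point $x_0\in U$ with the following property. For every $T$ allowed by (H1), every sufficiently small $\epsilon$, and $t_k=kT/n$:*

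*(i) $d_{TV}(P,Q)\to1$ as $n\to\infty$;*

*(ii) in the model with diffusion coefficient $\epsilon\beta\sigma$, $\beta\in[1/2,2]$, and true value $1$, one has $\liminf_nP(\hat\beta=2)\ge1-C\epsilon^2$.*

The proof is in Appendix A.2. Thus, among smooth models satisfying (H2), condition (H3) is necessary and sufficient for the approximation to hold from every starting point without a balance condition. By Theorem 4.1 below, the same is true for the consistency of $\hat\beta$.

## 4. Parametric inference

### 4.1. Properties of the normalized mean and covariance

Write $h=\theta-\theta_0$ and $\delta_k=\epsilon\sqrt{\Delta_k}$. For the $k$-th step from $x$, let $y_s$ and $\bar y_s$ be the paths of Section 2.2 under $\theta$ and $\theta_0$. With $D=D_{\Delta_k}$, define
$$\mu_k(\theta,x)=\delta_k^{-1}D(\bar y_1)^{-1}(y_1-\bar y_1),\qquad V_k(\theta,x)=\Delta_k^{-1}D(\bar y_1)^{-1}S_{\Delta_k}(\theta,x)D(\bar y_1)^{-1}.$$
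Set $\Xi=D(\bar y_1)^{-1}D(y_1)$ and $q_i=D(y_1)^{-1}\partial_iy_1$. Then
$$V_k=\Xi\,G_{\Delta_k}\Xi^\top,\qquad \partial_i\mu_k=\Xi q_i/\delta_k,\qquad \partial_i\Xi=\Xi\,\Gamma_{\Delta_k}(y_1)[q_i].\tag{4.1}$$

Let $w_{k,i}=\Delta_k^{1-m}$ if $i\in J_m$, and $w_{k,i}=0$ if $\theta_i$ does not enter the drift. The rates of convergence $R_i$ are given by
$$a_{k,i}^2=w_{k,i}^2/\delta_k^2+\mathbf 1_{J_\sigma}(i),\qquad R_i^2=\sum_ka_{k,i}^2,\qquad \mathcal R=\operatorname{diag}(R_i),\qquad R_*=\min_iR_i .$$
We write $O^*(a)$ for a function of $(\theta,x)$ which is bounded by $Ca$ together with its derivatives of order at most $\nu-1$. Finally, put
$$M=\int_0^1e^{sA_0}ds,\qquad \mathcal G[\Sigma]=\int_0^1e^{sA_0}\Sigma\,e^{sA_0^\top}ds .$$

**Lemma 4.1.** *Assume (S1) and (S2). As long as $(y_s)$ stays in a given compact subset of $U$,*
$$G_{\Delta_k}^{\pm1}=O^*(1),\qquad q_i=O^*(w_{k,i}),\qquad \partial_iG_{\Delta_k}=O^*\big(w_{k,i}+\mathbf 1_{J_\sigma}(i)\big).$$
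*Moreover, with the leading terms evaluated at $(\theta,x)$,*
$$q_i=\Delta_kMD^{-1}\partial_ib+O(\Delta_kw_{k,i}),\qquad G_{\Delta_k}=\mathcal G[\Sigma]+O(\Delta_k),$$
$$\partial_iG_{\Delta_k}=\mathcal G[\partial_i\Sigma]+O\big(w_{k,i}+\Delta_k\mathbf 1_{J_\sigma}(i)\big).$$

The proof is in Appendix A.3.

### 4.2. Study of the contrast process

Let $\Theta'\subset\Theta$ be compact and convex, and let $L$ be a constant. Consider the following conditions.

**(C1)** $B(\theta_0,1/L)\subset\Theta'\subset B(\theta_0,L)$. For $\theta\in\Theta'$ and $|x-x_{k-1}|\le1/L$, one has $V_k^{\pm1}=O^*(1)$ and $\partial_i\mu_k,\ \partial_iV_k=O^*(a_{k,i})$.

**(C2)** For $\theta\in\Theta'$,
$$\sum_k\big\{|\mu_k(\theta,x_{k-1})|^2+|V_k(\theta,x_{k-1})-V_k(\theta_0,x_{k-1})|^2\big\}\ge L^{-1}|\mathcal Rh|^2 .$$

**Proposition 4.1.** *Assume (S1), (S2), (C1) and (C2), with $\epsilon\to0$ and $R_*\to\infty$. Let $\hat\theta'$ minimize $\mathcal U$ over $\Theta'$. Then $\bar I=\mathcal R^{-1}I\mathcal R^{-1}$ has eigenvalues in $[c,C]$, and under $P_{\theta_0}$:*

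*(a) there are statistics $Z\to\mathcal N(0,\mathrm{Id})$ such that, for every bounded sequence $v$,*
$$\log\frac{dP_{\theta_0+I^{-1/2}v}}{dP_{\theta_0}}=v^\top Z-\frac{|v|^2}2+o_P(1);$$

*(b) $I^{1/2}(\hat\theta'-\theta_0)=Z+o_P(1)$;*

*(c) if $\nu=3$, then $d_{BL}\big(\mathcal L(I^{1/2}(\hat\theta'-\theta_0)),\mathcal N(0,\mathrm{Id})\big)\le C(\epsilon+R_*^{-1})$.*

A linear change of parameter multiplies $I^{1/2}h$ by an orthogonal matrix. The conditions may therefore be checked after rescaling the coordinates of $h$, and the $a_{k,i}$ accordingly.

*Proof.* The upper bound on $\bar I$ comes from (C1). The lower bound follows by letting $h\to0$ in (C2). We work under $Q_{\theta_0}$ until the last step.

*Step 1: localization.* The chain can be written
$$X_{t_k}=\bar y_1+\delta_kD(\bar y_1)\omega_k,\qquad \omega_k=V_k(\theta_0,X_{t_{k-1}})^{1/2}\xi_k,$$
with independent standard normal vectors $\xi_k$. Fix a small $\rho$, and let $k^*$ be the first index with $|X_{t_k}-x_k|>\rho$. Put $X'_k=X_{t_k}$ for $k<k^*$ and $X'_k=x_k$ afterwards.

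Up to $k^*$, the increment of $X_{t_k}-x_k$ is the sum of a term bounded by $C\Delta_k|X_{t_{k-1}}-x_{k-1}|$ and a martingale increment of variance $O(\epsilon^2\Delta_k)$. By the inequalities of Gronwall and Doob, $\mathcal E=\max_k|X'_k-x_k|$ satisfies $\|\mathcal E\|_2\le C\epsilon$, and $Q_{\theta_0}(k^*\le n)\le C\epsilon^2$. We may therefore evaluate $\mu_k$ and $V_k$ at $X'_{k-1}$, including in the definition of $\omega_k$.

*Step 2: rate of convergence.* Put $u=\mathcal Rh$ and $V_k^0=V_k(\theta_0)$. Then $\mathcal U(\theta)-\mathcal U(\theta_0)=\mathcal K(\theta)+\mathcal M(\theta)$, where
$$\mathcal K=\sum_k\big\{\mu_k^\top V_k^{-1}\mu_k+\operatorname{Tr}(V_k^{-1}V_k^0)-p-\log\det(V_k^{-1}V_k^0)\big\},$$
$$\mathcal M=\sum_k\big\{-2\mu_k^\top V_k^{-1}\omega_k+\operatorname{Tr}\big[(V_k^{-1}-(V_k^0)^{-1})(\omega_k\omega_k^\top-V_k^0)\big]\big\}.$$
By (C1), $\mathcal K\ge c\sum_k(|\mu_k|^2+|V_k-V_k^0|^2)$. Moving $X'_{k-1}$ to $x_{k-1}$ changes the square root of this sum by at most $C\rho|u|$. For small $\rho$, (C2) thus gives $\mathcal K\ge c|u|^2$.

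Write $\mu_k$ and $V_k^{-1}-(V_k^0)^{-1}$ as integrals of their derivatives along $[\theta_0,\theta]$. This gives $\mathcal M(\theta)=\sum_iu_i\mathcal M_i(\theta)$. Here $R_i\mathcal M_i$ is a sum of martingale differences, linear or quadratic in $\xi_k$, with coefficients $O^*(a_{k,i})$. By Burkholder's inequality, $\mathcal M_i(\theta)$ and its derivatives of order at most $\nu-1$ have bounded moments of every order, uniformly in $\theta$.

As in the method of Ibragimov and Has'minskii [11], we pass to bounds on the whole field. Morrey's inequality holds on $\Theta'$ with a constant depending only on $L$, $d$ and the exponent. It gives a variable $\Lambda\ge1$, with bounded moments of every order, that dominates the $C^{1/2}$ norm of $(\mathcal M_i)_i$, and its $C^1$ norm if $\nu=3$. Since $\mathcal K+\mathcal M\le0$ at the minimizer, $\hat u=\mathcal R(\hat\theta'-\theta_0)$ satisfies
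$$|\hat u|\le C\Lambda.\tag{4.2}$$

*Step 3: the score.* At $(\theta_0,x_{k-1})$, set $\alpha_{k,i}=V_k^{-1/2}\partial_i\mu_k$ and $B_{k,i}=V_k^{-1/2}\partial_iV_kV_k^{-1/2}$. Define
$$\zeta_i=R_i^{-1}\sum_k\big\{\alpha_{k,i}^\top\xi_k+\tfrac12(\xi_k^\top B_{k,i}\xi_k-\operatorname{Tr}B_{k,i})\big\}.$$
The vector $\zeta$ is centered with covariance $\bar I$. The bounds on $x$-derivatives in (C1) give $\|\mathcal M_i(\theta_0)+2\zeta_i\|_2\le C\epsilon$.

We use [20, Theorem 3.5]. The Wasserstein distance between a centered smooth Gaussian functional $\zeta$ with covariance $\bar I$ and $\mathcal N(0,\bar I)$ is at most
$$C\Big(\sum_{i,j}\operatorname{Var}\langle\nabla\zeta_i,-\nabla\mathsf L^{-1}\zeta_j\rangle\Big)^{1/2},$$
where $\mathsf L$ is the Ornstein–Uhlenbeck generator and $C$ depends only on $d$, $\|\bar I\|$ and $\|\bar I^{-1}\|$. Here the bracket equals
$$(R_iR_j)^{-1}\sum_k(\alpha_{k,i}+B_{k,i}\xi_k)^\top(\alpha_{k,j}+\tfrac12B_{k,j}\xi_k).$$
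Since $|B_{k,i}|\le C$ and $|\alpha_{k,i}|+|B_{k,i}|\le Ca_{k,i}$, the $k$-th summand has variance at most $C(a_{k,i}^2+a_{k,j}^2)$. The Wasserstein distance is therefore at most $C/R_*$.

*Step 4: quadratic expansion.* We have
$$\partial_i\mathcal K=\sum_k\big\{2\partial_i\mu_k^\top V_k^{-1}\mu_k+\operatorname{Tr}[V_k^{-1}\partial_iV_kV_k^{-1}(V_k-V_k^0)]+\mu_k^\top\partial_i(V_k^{-1})\mu_k\big\}.$$
The last terms sum to $O(|u|^2)$. In the others, linearize $\mu_k$ and $V_k-V_k^0$ in $h$, and freeze all coefficients at $(\theta_0,x_{k-1})$. By (C1) and the Cauchy–Schwarz inequality, the error is $O(R_i|u|(|h|+\mathcal E))$. Since $|h|\le|u|/R_*$,
$$|\mathcal R^{-1}\nabla\mathcal K-2\bar Iu|\le C|u|\,(\mathcal E+|u|/R_*).\tag{4.3}$$
Integrating (4.3) and using the Hölder bound on the $\mathcal M_i$, we obtain, uniformly on bounded sets of $u$,
$$\mathcal U(\theta)-\mathcal U(\theta_0)=u^\top\bar Iu-2u^\top\zeta+o_P(1).\tag{4.4}$$
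Comparing the values at the tight points $\hat u$ and $\bar I^{-1}\zeta$ gives $\hat u=\bar I^{-1}\zeta+o_P(1)$. The matrix $O=I^{1/2}\mathcal R^{-1}$ satisfies $O^\top O=\bar I$. Hence (a) and (b) hold for the family $(Q_\theta)$, with $Z=O\bar I^{-1}\zeta$.

Suppose that $\nu=3$. By (4.2), $\hat\theta'$ is interior to $\Theta'$ except with probability $C/R_*$. We also have
$$R_i^{-1}\partial_i\mathcal M=\mathcal M_i+R_i^{-1}\sum_ju_j\partial_i\mathcal M_j=\mathcal M_i(\theta_0)+O(\Lambda|u|/R_*).$$
At an interior minimizer, the equation $\nabla\mathcal U=0$ and (4.3) then yield
$$|\bar I\hat u-\zeta|\le C\Big(\Lambda\mathcal E+\Lambda^2/R_*+\sum_i|\mathcal M_i(\theta_0)+2\zeta_i|\Big).$$
The right-hand side has expectation at most $C(\epsilon+R_*^{-1})$. With Step 3, this proves (c) under $Q_{\theta_0}$.

*Step 5: transfer.* Theorem 3.1 transfers (b), (c) and the convergence of $Z$ to $P_{\theta_0}$. For (a), let $\ell=dQ_\theta/dQ_{\theta_0}$, set to $+\infty$ where the density of $Q_{\theta_0}$ vanishes. For every $z>0$, the triangle inequality for densities gives
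$$\mathbb E_{P_{\theta_0}}\big[\,|dP_\theta/dP_{\theta_0}-\ell|\,;\ \ell\le z\big]\le\|P_\theta-Q_\theta\|_1+z\|P_{\theta_0}-Q_{\theta_0}\|_1\le C(1+z)\epsilon .$$
Since $\log\ell$ is tight by (4.4), the two log-likelihood ratios differ by $o_P(1)$. ∎

### 4.3. Small sampling interval

Let $\Delta=T/n$, and suppose that for a fixed $\kappa$,
$$\kappa^{-1}\Delta\le\Delta_k\le\kappa\Delta\qquad(1\le k\le n).\tag{4.5}$$
Put $\|h\|_\tau=\sum_m\tau^{-m}|h_{J_m}|$, where $h_J=(h_i)_{i\in J}$. Then $|\mathcal Rh|\asymp\epsilon^{-1}\|h\|_\Delta+\sqrt n\,|h_{J_\sigma}|$. The next lemma, proved in Appendix A.4, separates the means at every scale $\tau$.

**Lemma 4.2.** *Assume (S1)–(S4) and (4.5). Then*
$$\|\Sigma(\theta,x(\cdot))-\Sigma(\theta_0,x(\cdot))\|_{L^2[0,T]}\ge c|h_{J_\sigma}|.$$
*Moreover, there are $c,C>0$ such that the following holds for $\rho$ small and $n$ large. Let $\tau\in[\Delta,1]$ and $\Delta\|h\|_\tau\le\rho$. Start the $k$-th step within distance $\rho$ of $x_{k-1}$, and put $\eta^{(k)}=D_\tau(\bar y_1)^{-1}(y_1-\bar y_1)$. Then*
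$$\max_k|\eta^{(k)}|\le C\Delta\|h\|_\tau,\qquad \Big(\frac1n\sum_k|\eta^{(k)}|^2\Big)^{1/2}\ge c\,\Delta\|h\|_\tau .$$

We can now state the main result.

**Theorem 4.1.** *Assume (S1)–(S4) and (4.5). Let $\epsilon\to0$ and $n\to\infty$, with no relation between them. Then $h^\top Ih\asymp\epsilon^{-2}\|h\|_\Delta^2+n|h_{J_\sigma}|^2$, and under $P_{\theta_0}$:*

*(a) the exact model is locally asymptotically normal: for every bounded sequence $v$,*
$$\log\frac{dP_{\theta_0+I^{-1/2}v}}{dP_{\theta_0}}=v^\top Z-\frac{|v|^2}2+o_P(1),\qquad Z\to\mathcal N(0,\mathrm{Id});$$

*(b) $I^{1/2}(\hat\theta-\theta_0)=Z+o_P(1)$;*

*(c) if $\nu=3$, then $d_{BL}\big(\mathcal L(I^{1/2}(\hat\theta-\theta_0)),\mathcal N(0,\mathrm{Id})\big)\le C(\epsilon+n^{-1/2})$.*

By (a), (b) and Le Cam's third lemma, $\hat\theta$ is regular and attains Hájek's local asymptotic minimax bound for bounded continuous bowl-shaped losses [11, Chapter II].

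*Proof.* Fix $\rho$ as in Lemma 4.2, and let $\Theta'=\{\theta\in\Theta:\Delta\|h\|_\Delta\le\rho\}$. For large $n$, all the paths below stay in a fixed compact subset of $U$.

*Condition (C1).* For $i\in J_m$ with $m\ge2$, take $h_i/\Delta^{m-1}$ as a new coordinate. This multiplies $w_{k,i}$ and $a_{k,i}$ by $\Delta^{m-1}$. In the new coordinates, $\Theta'$ lies between two fixed balls, $w_{k,i}\le C$, and $R_*^{-1}\le C(\epsilon+n^{-1/2})$.

By (4.1) and Lemma 4.1, $\Xi$ solves along $[\theta_0,\theta]$ a linear equation with coefficient $O^*(1)$, starting from $\mathrm{Id}$. Thus $\Xi^{\pm1}=O^*(1)$ and $\partial_i\Xi=O^*(w_{k,i})$. Since $w_{k,i}\le\delta_ka_{k,i}$, (C1) follows from (4.1) and Lemma 4.1.

*Condition (C2).* We return to the original coordinates. Lemma 4.2 with $\tau=\Delta$ gives $\sum_k|\mu_k|^2\ge c\epsilon^{-2}\|h\|_\Delta^2$. Next, $\Xi=\mathrm{Id}+O(\Delta\|h\|_\Delta)$ and $\Pi_0\mathcal G[\partial_i\Sigma]\Pi_0=\partial_i\Sigma$. Integrating the last expansion of Lemma 4.1 along $[\theta_0,\theta]$, we get at $x_{k-1}$
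$$\Pi_0\{V_k(\theta)-V_k(\theta_0)\}\Pi_0=\Sigma(\theta)-\Sigma(\theta_0)+O\big(\Delta\|h\|_\Delta+\Delta|h_{J_\sigma}|\big).$$
The right-hand side involves a difference of $\Sigma$ that is Lipschitz in $x$ with constant $C|h_{J_\sigma}|$. Comparing sums with integrals and using Lemma 4.2, we obtain for large $n$
$$\Big(\sum_k|V_k(\theta)-V_k(\theta_0)|^2\Big)^{1/2}\ge c\sqrt n\,|h_{J_\sigma}|-C\sqrt\Delta\,\|h\|_\Delta .$$
The negative term is absorbed by the bound on the means, which proves (C2).

*The minimizer belongs to $\Theta'$.* Work under $Q_{\theta_0}$, on the event
$$\max_k|X_{t_k}-x_k|\le\rho,\qquad \sum_k|\xi_k|^2\le\rho'n/\epsilon^2,$$
where $\rho'$ is a small constant. Its probability is at least $1-C\epsilon^2$.

Let $\theta\notin\Theta'$. Since $\Delta\|h\|_1<\rho$ for large $n$, there is $\tau\in(\Delta,1)$ with $\Delta\|h\|_\tau=\rho$. By Lemma 4.2, applied to the starting points $X_{t_{k-1}}$, some $k$ satisfies $c\rho\le|\eta^{(k)}|\le C\rho$. On the other hand,
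$$|D_\tau(\bar y_1)^{-1}(X_{t_k}-\bar y_1)|\le C\delta_k|\xi_k|\le C\sqrt{\rho'}.$$
For small $\rho'$, Lemma 2.1(iii) and $\tau\ge\Delta$ then give
$$|D_\Delta(y_1)^{-1}N_k|\ge|D_\tau(y_1)^{-1}N_k|\ge c\rho .$$
By Lemma 2.2, the $k$-th quadratic term of $\mathcal U(\theta)$ is at least $c\rho^2n/\epsilon^2$. Moreover, $\det D_{\Delta_j}(y)$ does not depend on $y$, so each $\log\det S_j$ varies by $O(1)$ with $\theta$. Hence
$$\mathcal U(\theta)-\mathcal U(\theta_0)\ge(c\rho^2-\rho')\,n/\epsilon^2-Cn>0$$
for $\rho'$ and $\epsilon$ small, simultaneously for all $\theta\notin\Theta'$. By Theorem 3.1, $\hat\theta$ minimizes $\mathcal U$ over $\Theta'$ with $P_{\theta_0}$-probability $1-O(\epsilon)$. Proposition 4.1 completes the proof. ∎

For a regular grid, the information is explicit. With the Bernoulli polynomials $\mathsf B_m$, set
$$c_{lm}=\frac1{l!\,m!}\int_0^1\mathsf B_l(s)\mathsf B_m(s)\,ds,\qquad \mathcal C=\sum_{l,m=0}^rc_{lm}\,A_0^l\,\Sigma\,(A_0^\top)^m .$$
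Let $\mathcal C_i$ be the same sum with $\partial_i\Sigma$ in place of $\Sigma$. One has $c_{00}=1$, $c_{0m}=0$ for $m\ge1$, $c_{11}=1/12$ and $c_{22}=1/720$. The last two constants also appear in the ergodic theory [8, 13].

**Corollary 4.1.** *If $t_k=k\Delta$, Theorem 4.1 holds with $I$ replaced by*
$$I^*_{ij}=\frac1{\epsilon^2}\int_0^T(D_\Delta^{-1}\partial_ib)^\top\mathcal C^{-1}(D_\Delta^{-1}\partial_jb)\,dt+\frac n{2T}\int_0^T\operatorname{Tr}(\mathcal C^{-1}\mathcal C_i\,\mathcal C^{-1}\mathcal C_j)\,dt,$$
*where the integrands are evaluated at $(\theta_0,x(t))$.*

*Proof.* The generating function of the Bernoulli polynomials gives $M^{-1}e^{sA_0}=\sum_m\mathsf B_m(s)A_0^m/m!$. Thus $\mathcal G[\Sigma]=M\mathcal CM^\top$ and $\mathcal G[\partial_i\Sigma]=M\mathcal C_iM^\top$. At $\theta_0$, (4.1) and Lemma 4.1 give $V_k=M\mathcal CM^\top+O(\Delta)$ and, up to errors $O(\sqrt\Delta\,a_{k,i})$,
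$$\partial_i\mu_k=\epsilon^{-1}\sqrt\Delta\,MD_\Delta^{-1}\partial_ib,\qquad \partial_iV_k=M\mathcal C_iM^\top .$$
Summing over $k$, we get $\mathcal R^{-1}(I-I^*)\mathcal R^{-1}=O(\sqrt\Delta)$. Hence $(I^*)^{1/2}I^{-1/2}$ is within $O(\sqrt\Delta)$ of an orthogonal matrix, which does not affect the conclusions. ∎

**Remark 4.1.** Take $r=0$ and $\theta=(\alpha,\beta)$, with $\alpha$ in the drift and $\beta$ in the diffusion coefficient. Then $\mathcal C=\Sigma$ and $I^*=\operatorname{diag}(\epsilon^{-2}I_b,\,nI_\sigma)$, with the matrices $I_b,I_\sigma$ of [10]. The smoothness assumed there is $\nu=2$, and (S3) and (S4) follow from the identifiability and invertibility assumptions made there. For convex $\Theta$, we thus recover the limit law of [10, Theorem 4.1] and prove that it is optimal.

### 4.4. Arbitrary sampling

**Corollary 4.2.** *Assume (S1) and (S2), with a flag that does not depend on $x$. Consider any sequence of samplings such that, for all $\theta$ and $k$, the flow started within a fixed distance of $x_{k-1}$ stays in a fixed compact subset of $U$ for a time $\Delta_k$. If (C2) holds on $\Theta$, $\epsilon\to0$ and $R_*\to\infty$, then the conclusions of Proposition 4.1 hold for $\hat\theta$.*

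*Proof.* Here $\Xi=\mathrm{Id}$, so (C1) holds on $\Theta$ by Lemma 4.1. ∎

For instance, let the sampling be fixed and let every $\theta_i$ enter the drift. Then $R_i\asymp\epsilon^{-1}$. Condition (C2) follows by compactness if $\theta\mapsto(x_\theta(t_k))_k$ is injective, with injective differential at $\theta_0$. This is the setting of [10, Proposition 3.2], so one estimator is efficient at both low and high frequency.

## 5. Examples

### 5.1. The SIR diffusion

For a population of size $N=\epsilon^{-2}$, the state is $(s,i)$ and $\theta=(\lambda,\gamma)$. With $e_1=(-1,1)^\top$ and $e_2=(0,-1)^\top$,
$$b=\lambda si\,e_1+\gamma i\,e_2,\qquad \Sigma=\lambda si\,e_1e_1^\top+\gamma i\,e_2e_2^\top .$$
Both parameters enter both coefficients. For this diffusion model, Corollary 4.1 gives efficiency for every relative size of $n$ and $N$, with
$$I^*=\operatorname{diag}\Big(\frac N\lambda\int_0^Tsi\,dt+\frac n{2\lambda^2},\ \ \frac N\gamma\int_0^Ti\,dt+\frac n{2\gamma^2}\Big).$$

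### 5.2. Noise in the transmission rate only

Let $z$ be the removed fraction, $s=1-i-z$, and
$$di=(\lambda si-\gamma i)\,dt+\epsilon\beta si\,dW,\qquad dz=\gamma i\,dt .$$
The flag is constant, with $r=1$. The parameters $\lambda,\gamma,\beta$ correspond to $J_0,J_1,J_\sigma$, and $\mathcal C=\beta^2s^2i^2\operatorname{diag}(1,\gamma^2/12)$. With no balance condition,
$$\Big(\frac{\hat\lambda-\lambda}\epsilon,\ \frac{\hat\gamma-\gamma}{\epsilon\Delta},\ \sqrt n(\hat\beta-\beta)\Big)\to\mathcal N\Big(0,\ \beta^2\operatorname{diag}\Big(\frac1T,\ \frac{\gamma^2}{12\int_0^Ts^{-2}dt},\ \frac14\Big)\Big),$$
and this covariance is optimal.

### 5.3. Exact calculations when (H3) fails

Consider $dX^1=\epsilon\beta\,dW$, $dX^2=X^1dt$ and $dX^3=(X^2+(X^1)^2)\,dt$, with only $\beta$ unknown. Assumption (H2) holds, but $\nabla_\sigma[\sigma,b]\notin F_1$.

The vectors $(N_k^1,\,N_k^2,\,N_k^3-2X^1_{t_{k-1}}N_k^2)$ are i.i.d. Divide their coordinates by $\epsilon\beta\Delta^{1/2}$, $\epsilon\beta\Delta^{3/2}$ and $\epsilon\beta\Delta^{5/2}$. They then have the law of
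$$\Big(W_1,\ \int_0^1W_s\,ds,\ \int_0^1(1-s)W_s\,ds+\frac{\epsilon\beta}{\sqrt\Delta}\int_0^1W_s^2\,ds\Big).$$
The last diagonal entry of the inverse covariance of the Gaussian part is $720$, and $\mathbb E(\int_0^1W_s^2ds)^2=7/12$. The unconstrained minimizer therefore satisfies
$$\mathbb E\,\hat\beta^2=\beta^2\big(1+140\,\beta^2\epsilon^2/\Delta\big).$$
Its bias vanishes only under the balance condition $n\epsilon^2\to0$.

## Appendix

### A.1. Proof of Lemma 3.1

For finite measures $\pi_0,\pi_1$, pointwise optimization gives the dual formula (compare [16])
$$H^2(\pi_0,\pi_1)=\sup_\psi\Big\{\pi_1\Big(\frac\psi{1+\psi}\Big)-\pi_0(\psi)\Big\}.\tag{A.1}$$
By approximation, the supremum may be restricted to $\psi\in C_b^\infty$ with $\inf\psi>-1$. In particular, $H$ is lower semicontinuous under weak convergence.

*A perturbation bound.* Let $\xi_j=\int_0^1h_j^\top dW$, $1\le j\le p$, where the $h_j$ are orthonormal. In this subsection, $\partial_j$ denotes the Malliavin derivative in the direction $h_j$, so that $\mathbb E\,\partial_jF=\mathbb E\,\xi_jF$. We claim that every random vector $Y$ that is smooth in Malliavin's sense satisfies
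$$H(\mathcal L(\xi+Y),\mathcal L(\xi))\le C\vartheta,\qquad \vartheta=\|Y\|_4+\|\partial Y\|_4+\|\partial^2Y\|_4 .\tag{A.2}$$

We may assume that $\vartheta\le1$. Let $J=(\partial_jY_i)_{ij}$. Let $\chi\in[0,1]$ be a smooth function of $J$, equal to $1$ for $\|J\|\le1/4$ and to $0$ for $\|J\|\ge1/2$. Put
$$F_s=\xi+sY,\qquad \pi_s(\psi)=\mathbb E[\chi^2\psi(F_s)],\qquad v=(\mathrm{Id}+sJ)^{-1}Y .$$
On $\{\|J\|\le1/2\}$ we have $\nabla\psi(F_s)\cdot Y=\sum_jv_j\,\partial_j[\psi(F_s)]$. Integration by parts gives
$$\frac d{ds}\pi_s(\psi)=\mathbb E[\chi\,\psi(F_s)\,\Lambda_s],\qquad \Lambda_s=\sum_j\big(\chi\,\xi_jv_j-\chi\,\partial_jv_j-2v_j\,\partial_j\chi\big).$$
Since $|\Lambda_s|\le C(|\xi||Y|+|J|+|Y||\partial J|)$, we have $\|\Lambda_s\|_2\le C\vartheta$. The function $\psi_s=\psi/(1+s\psi)$ satisfies $\partial_s\psi_s=-\psi_s^2$, so
$$\frac d{ds}\pi_s(\psi_s)=\mathbb E\big[\chi\psi_s(F_s)\Lambda_s-\chi^2\psi_s(F_s)^2\big]\le\tfrac14\mathbb E\Lambda_s^2 .$$
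By (A.1), $H(\pi_0,\pi_1)\le C\vartheta$. Finally, $\|\mathcal L(F_s)-\pi_s\|_1\le\mathbb P(\|J\|>1/4)\le C\vartheta^2$. This proves (A.2).

*Application.* We may assume that $\delta\le1$. Multiply $f$ and $g$ by a smooth cutoff, supported in the ball and equal to 1 for $|\eta|\le1/(2L)$. This changes $\eta_1$ on an event of probability $O(\delta^2)$, hence changes its law by $O(\delta)$ in Hellinger distance. By mollification, preserving $f(s,0)=0$, and lower semicontinuity, we may also take $f,g$ smooth in $\eta$. The solution is then smooth in Malliavin's sense [21, Section 2.2].

The process $z=\eta/\delta$ has coefficients $f_\delta(s,z)=f(s,\delta z)/\delta$ and $g_\delta(s,z)=g(s,\delta z)$. Let $A=\partial_\eta f(s,0)$, and let $z^0$ solve $dz^0=Az^0ds+g(s,0)\,dW$ with $z^0_0=0$. We have
$$|f_\delta-Az|\le C\delta|z|^2,\qquad |f_\delta'-A|+|g_\delta-g(s,0)|\le C\delta|z|,\qquad |f_\delta''|+|g_\delta'|+|g_\delta''|\le C\delta .$$

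Take $\xi=G^{-1/2}z_1^0$. The corresponding $h_j$ are bounded, and
$$d(\partial_jz)=(f_\delta'\,\partial_jz+g_\delta h_j)\,ds+g_\delta'\,\partial_jz\,dW .$$
Thus $z$ and $\partial_jz$ have bounded moments of every order. Each of $z-z^0$, $\partial_j(z-z^0)$ and $\partial_l\partial_j(z-z^0)=\partial_l\partial_jz$ solves a linear equation with bounded coefficients and zero initial value. By the bounds above, the forcing terms of these equations are $O(\delta)$ in $L^4$. The inequalities of Burkholder and Gronwall give $\vartheta\le C\delta$ for $Y=G^{-1/2}(z_1-z_1^0)$, and (A.2) concludes the proof. ∎

### A.2. Proof of Theorem 3.2

Put $\sigma_{a,0}=\sigma_a$ and $\sigma_{a,l+1}=[\sigma_{a,l},b]$. The fields $\sigma_{a,l}$ with $l\le m$ span $F_m$. By Leibniz's rule, the failure of (H3) provides indices with $m>l+l'$ and a vector $v$ such that
$$\psi(x)=\langle v,\Pi_m\nabla_{\sigma_{a,l}}\sigma_{a',l'}\rangle(x)$$
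is not identically zero. For a step from $x$, let $\zeta(x)=\langle v,\Pi_m(y_1)(X_\Delta-y_1)\rangle$. Under the Gaussian transition, Lemma 2.2 shows that $\zeta(x)$ is centered with variance at most $C\epsilon^2\Delta^{2m+1}$.

*Expansion under the true transition.* Since $\Delta\to0$, we may cut off the coefficients outside a neighborhood of $x$. Then $X_\Delta$ has the law of $\tilde X_1$, where $d\tilde X=\Delta b\,ds+\delta\sigma\,dW$ and $\delta=\epsilon\sqrt\Delta$. The solution is smooth in $(\Delta,\delta)$ as an element of $L^2$, and $\zeta=0$ when $\delta=0$. Hence, locally uniformly in $x$,
$$\zeta(x)=\sum_{k\ge1,\ j\ge0,\ k+j\le2m+1}\epsilon^k\Delta^{k/2+j}\zeta_{k,j}(x)+O_{L^2}(\Delta^{m+1}).$$
Each $\zeta_{k,j}(x)$ is a finite combination of iterated integrals, with coefficients continuous in $x$.

To compute $\zeta_{2,j}$, let $Z_a^t$ be the push-forward of $\sigma_a$ by $\phi_t$. Its Taylor series in $t$ is $\sum_lt^l\sigma_{a,l}/l!$. The process $Y_s=\phi_{(1-s)\Delta}(\tilde X_s)$ goes from $y_1$ to $\tilde X_1$. By Itô's formula, it has diffusion fields $\delta Z_a^{(1-s)\Delta}$, and its drift is $\delta^2$ times a smooth function of $(s,Y_s)$. The coefficient of $\delta^2$ in $\tilde X_1$ is therefore a constant plus
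$$\sum_{a,a'}\int_0^1\!\!\int_0^s\nabla_{Z_a^{(1-u)\Delta}}Z_{a'}^{(1-s)\Delta}(y_1)\,dW_u^a\,dW_s^{a'} .$$
So the $(a,a')$ kernel of $\zeta_{2,l+l'}(x)$ is a polynomial in $(1-u,1-s)$, in which $(1-u)^l(1-s)^{l'}$ has coefficient $\psi(x)/(l!\,l'!)$. In particular, $\zeta_{2,l+l'}\not\equiv0$.

Let $e$ be the least value of $k/2+j$ for which $\zeta_{k,j}\not\equiv0$ on $U$. Then $e\le1+l+l'\le m$. Choose $x_0$ at which one of the corresponding coefficients is nonzero. In probability, locally uniformly in $x$,
$$\Delta^{-e}\zeta(x)\to\zeta^*(x)=\sum_{k/2+j=e}\epsilon^k\zeta_{k,j}(x).$$
For all but finitely many $\epsilon$, $\zeta^*(x_0)$ is a nonzero element of a finite sum of Wiener chaoses. Such a variable is constant or has a density [23], so it is almost surely nonzero.

*Proof of (i).* The event $\{|\zeta(x_0)|>\Delta^{m+1/4}\}$ depends only on the first observation. Its probability tends to $1$ under $P$ and to $0$ under $Q$.

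*Proof of (ii).* By continuity, there are $c>0$ and a neighborhood of $x_0$, both depending on $\epsilon$, such that $|\zeta(x)|>c\Delta^e$ with probability at least $1/2$ for $x$ in this neighborhood and $\Delta$ small. The diffusion stays there for a positive time. By the martingale law of large numbers, a random positive fraction of the steps satisfy this inequality, with probability tending to one.

For each such step, the Cauchy–Schwarz inequality and the variance bound above give, at $\beta=1$,
$$\epsilon^{-2}N_k^\top S_k^{-1}N_k\ge c'\Delta^{2e-2m-1}\ge c'/\Delta .$$
Let $\Sigma_n$ be the sum of these quadratic forms over all $k$. On the event that $X$ stays within $\rho$ of its deterministic path, which has probability at least $1-C\epsilon^2$ by (2.2), we get $\Sigma_n/n\to\infty$ in probability. Up to a constant, the contrast is $2np\log\beta+\Sigma_n/\beta^2$. It is decreasing on $[1/2,2]$ as soon as $\Sigma_n>4np$. ∎

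### A.3. Proof of Lemma 4.1

We drop the index $k$. The functions $A_\Delta(\theta,y_s)$, $\Psi$ and $\Sigma(\theta,y_s)$ have bounded derivatives in $(\theta,x)$ up to order $\nu$. With Lemma 2.2, this gives $G_\Delta^{\pm1}=O^*(1)$. Variation of constants gives
$$q_i=\Delta\int_0^1\Psi(1,s)\,D(y_s)^{-1}\partial_ib(\theta,y_s)\,ds .$$
For $i\in J_m$, we have $D^{-1}\partial_ib=\sum_{l\le m}\Delta^{-l}\partial_ib^l$, so $q_i=O^*(w_i)$.

Next we show that $\partial_iy_s$ and $\partial_i[A_\Delta(\theta,y_s)]$ are $O^*(w_i)$.

- If $\theta_i$ does not enter the drift, both vanish.
- If $i\in J_m$ with $m\ge1$, then $w_i\ge c$ and the claim is immediate.
- If $i\in J_0$, then $\partial_iy_s=O^*(\Delta)$. Since $\partial_ib$ is a section of $F_0$, (H3) places $[\Pi_mv,\partial_ib]$ in $F_m$. Thus $\partial_iA_0=0$, and $\partial_iA_\Delta=O^*(\Delta)$.

Consequently $\partial_i\Psi=O^*(w_i)$, and
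$$\partial_iG_\Delta=\int_0^1\Psi(1,s)\,(\partial_i\Sigma)(\theta,y_s)\,\Psi(1,s)^\top ds+O^*(w_i).$$
This gives the bound on $\partial_iG_\Delta$. The three expansions follow from $y_s=x+O(\Delta)$ and $\Psi(1,s)=e^{(1-s)A_0}+O(\Delta)$. ∎

### A.4. Proof of Lemma 4.2

Put $g=b(\theta,\cdot)-b(\theta_0,\cdot)$ and $g^m=\Pi_mg$. We first show that
$$|h_{J_m}|\le C\Big(\|g^m(x(\cdot))\|_{L^2}+\sum_{l>m}|h_{J_l}|\Big).\tag{A.3}$$
Otherwise, there is a sequence of parameters along which the bracket is $o(|h_{J_m}|)$. By compactness and the second part of (S3), $h_{J_m}\to0$. Since $b^m$ depends only on the coordinates in $J_m,\dots,J_r$, Taylor's formula gives
$$g^m=\sum_{i\in J_m}h_i\,\partial_ib^m(\theta_0,\cdot)+o(|h_{J_m}|).$$
This contradicts the linear independence in (S3). The same argument with (S4) proves the assertion on $\Sigma$.

Descending induction in (A.3) yields, uniformly in $\tau\le1$,
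$$\|(D_\tau^{-1}g)(x(\cdot))\|_{L^2}\ge c\|h\|_\tau .\tag{A.4}$$
On compact sets, $D_\tau^{-1}g=\sum_m\tau^{-m}g^m$ and its $x$-derivative are bounded by $C\|h\|_\tau$.

Consider the $k$-th step from $x$, and let $\eta_s=D_\tau(\bar y_s)^{-1}(y_s-\bar y_s)$. As in (3.1), Lemma 2.1 shows that, while $|\eta_s|\le c_K$,
$$\dot\eta=\frac{\Delta_k}\tau\big\{A_\tau(\theta_0,\bar y_s)\eta+O(|\eta|^2)\big\}+\Delta_k\big(\mathrm{Id}+O(|\eta|)\big)(D_\tau^{-1}g)(y_s).$$
Since $\Delta_k/\tau\le\kappa$, Gronwall's inequality gives $|\eta_s|\le C\Delta\|h\|_\tau\le C\rho$. For small $\rho$, the equation thus holds on all of $[0,1]$, and the upper bound is proved.

We also have $A_\tau(\theta_0,\bar y_s)=A_0(\theta_0,x)+O(\tau)$. Therefore, for $t\in[t_{k-1},t_k]$,
$$\eta_1=\Delta_k\Big(\int_0^1e^{s(\Delta_k/\tau)A_0}ds\Big)(D_\tau^{-1}g)(x(t))+O\big((\rho+\Delta)\,\Delta\|h\|_\tau\big).$$
The integral has a bounded inverse, because $(\Delta_k/\tau)A_0$ is bounded and nilpotent. Taking $L^2$ norms in $t$ and using (A.4) and (4.5), we obtain the lower bound for $\rho$ and $\Delta$ small. ∎
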